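# Menu Cost Economies: Uniqueness, Existence, and Multiplicity of Steady States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixed costs of changing prices generate multiple equilibria in static models. Whether they also generate multiple steady states in dynamic menu cost models has remained open. We answer this question for the continuous-time model with Brownian idiosyncratic shocks and random menu costs, without approximating profits. First, under CES demand with elasticity $\varepsilon$, there is at most one steady state whenever relative risk aversion is at least $1/\varepsilon$. This holds for every discount rate, inflation rate, and distribution of menu costs, and the threshold cannot be lowered. Second, if risk aversion is at least one, uniqueness survives arbitrarily strong real rigidities from Kimball demand, as long as firms sell where demand is elastic. Third, the discrete-time model of John and Wolman has two steady states for every discount factor below one and suitable inflation and menu cost. The uniqueness results follow from a new comparison theorem for the invariant distributions of impulse control problems.

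## 1 Introduction

In this paper we study economies in which a continuum of firms pay a fixed "menu" cost to change their prices. This has been the main model of state-dependent pricing since Sheshinski and Weiss (1977). Its general equilibrium versions (Dotsey, King, and Wolman, 1999; Golosov and Lucas, 2007; Nakamura and Steinsson, 2010; Midrigan, 2011) are calibrated at a steady state, and the effects of policy are computed around that steady state. It therefore matters whether the parameters determine it.

There is reason for doubt. Ball and Romer (1991) show in a static model that adjustment by some firms raises the gain from adjustment for the others, so that price rigidity can be a coordination failure (see also Caballero and Engel, 1993). John and Wolman (2004, 2008) ask whether this multiplicity carries over to steady states of the dynamic model. They find weak complementarity and no evidence of multiplicity, and Takahashi (2018) reaches a similar conclusion for wage setting. These studies combine the analysis of special cases with computation. Much of the analytical literature (Alvarez and Lippi, 2014; Alvarez, Lippi, and Oskolkov, 2022) uses a quadratic loss with fixed curvature, which removes the steady-state feedback from aggregate demand to adjustment. Alvarez, Lippi, and Souganidis (2023) study transition paths near such a steady state. We know of no general uniqueness theorem for the exact model.

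We prove such a theorem, determine where it stops being true, and derive comparative statics. The following paragraphs describe these results and their relation to earlier work.

**Uniqueness.** Under CES demand there is at most one steady state if relative risk aversion is at least $1/\varepsilon$ (Theorem 2). No parameter needs to be small. Theorem 6 treats the demand system of Kimball (1995), a standard source of the real rigidities of Ball and Romer (1990).

A menu cost economy is a stationary mean field game of impulse control, but the known tools for such games do not apply to it. The monotonicity method of Lasry and Lions (2007), developed for impulse control by Bertucci (2020), leaves a term without a sign when agents discount the future faster than they exit. Christensen, Neumann, and Sohr (2021) and Helmes, Stockbridge, and Zhu (2025) study one-sided impulses with a long-run average criterion. Cao, Dianetti, and Ferrari (2023) and Ferrari, Lempa, Rodosthenous, and Saarinen (2026) prove uniqueness when adjustment costs are proportional. Huang and Ma (2017) prove it when the reset state is given.

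The last step of our proof of Theorem 2 is the argument of Light and Weintraub (2022, Theorem 1). They order two equilibria by an aggregate, show that the invariant distributions are ordered in the opposite way, and obtain a contradiction. They assume that the transition kernel is stochastically increasing in the player's state. That assumption fails here, because a firm that resets a low price jumps over firms whose prices were higher. We replace it with a comparison theorem (Theorem 1): the difference of two invariant densities cannot oscillate more than the difference of the two flow payoffs. Counting sign changes is a classical idea (Karlin, 1968). What is new is that the count survives optimal impulse control, including the endogenous reset point. The theorem also handles Kimball demand, where two aggregates matter and the invariant distributions need not be ordered.

**Existence and multiplicity.** With positive inflation or occasional free price changes, the CES economy has exactly one steady state if risk aversion is a constant above $1/\varepsilon$ (Theorem 3). For every positive risk aversion below $1/\varepsilon$ it can have two (Theorem 4). In the discrete-time model of John and Wolman, two steady states can coexist even with logarithmic utility and a discount factor arbitrarily close to one (Theorem 7). Thus the answer to their question depends on how time is modeled.

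**Comparative statics.** Higher demand lowers the reset price, lowers the distribution of prices, and shortens price spells path by path (Theorem 5). For the fixed-cost and Calvo-plus models, this extends uniqueness to any convex disutility of labor (Corollary 2).

## 2 The Model

The idiosyncratic shocks are as in Midrigan (2011) and Alvarez and Lippi (2014). The adjustment technology is as in Alvarez, Lippi, and Oskolkov (2022).

### 2.1 The Economy

*Time.* Time is continuous. We consider steady states, in which real aggregates are constant and nominal aggregates grow at the rate $\mu\in\mathbb R$.

*Household.* The household discounts at the rate $r>0$. Its flow utility from consumption $C$ and labor $N$ is $u(C)-\chi N$, where $\chi>0$ and $u'$ is positive and continuous. Consumption aggregates the quality-adjusted quantities $q_i$ of a unit mass of goods through $\int\Upsilon(q_i/C)\,di=1$.

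*Firms.* Firm $i$ needs $q_i^\varphi$ units of labor to supply $q_i$, where $\varphi\ge1$. The logarithm of its quality $Z_i$ is a driftless Brownian motion with volatility $\sigma$, independent across firms. The firm posts a nominal price $P_i$ per physical unit and serves all demand.

*States.* Cost minimization by the household gives $P_i/Z_i=\Theta\,\Upsilon'(q_i/C)$ whenever $q_i>0$, where $\Theta$ is a nominal demand index. The firm's state is $x=\log(P_i/(Z_i\Theta))$. Between price changes it follows
$$X_t=x-\mu t+\sigma B_t,$$
where $B$ is a standard Brownian motion.

*Adjustment.* At any time the firm can move its state to any real number by paying $\kappa\in(0,\infty)$ units of labor. In addition, opportunities arrive at a Poisson rate $\lambda\ge0$. Each carries an independent draw $\xi\ge0$ from an arbitrary distribution and lets the firm adjust at the cost $\xi$. The case $\lambda=0$ is the fixed-cost model, and $\xi\equiv0$ is the Calvo-plus model.

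We maintain the following assumption.

**Assumption 1.**

(i) Either $\sigma>0$, or $\sigma=0$ and $\mu>0$.

(ii) $\Upsilon$ is continuous on $[0,\infty)$ and twice continuously differentiable on $(0,\infty)$, with $\Upsilon(1)=1$, $\Upsilon'>0$, $\Upsilon''<0$, and $\Upsilon'(\infty)=0$.

(iii) The elasticity of demand $\varepsilon(y)=-\Upsilon'(y)/(y\Upsilon''(y))$ is nonincreasing.

*Payoff.* Let $x_c=\log\Upsilon'(0+)\le\infty$ be the choke price. The firm's relative quantity is $q_i/C=\psi(x)$, where $\Upsilon'(\psi(x))=e^x$ for $x<x_c$ and $\psi(x)=0$ otherwise. Put $\rho(y)=y\Upsilon'(y)$ and $\rho(0)=0$. Measured in units of labor, the flow profit is
$$f(x)=a\,\rho(\psi(x))-C^\varphi\psi(x)^\varphi, \tag{1}$$
where $a$ is $\Theta C$ divided by the nominal wage. The firm discounts these profits at the rate $r$.

### 2.2 The Firm's Problem

Let $\mathcal F$ be the set of continuous functions $f$ with $f(-\infty)=-\infty$ and $f(+\infty)=0$ that have the following shape. There is a point $\hat x$ with $f(\hat x)>0$ such that $f$ is strictly increasing on $(-\infty,\hat x]$. On $[\hat x,\infty)$ the function is nonincreasing, and it is strictly decreasing as long as it is positive.

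For constants $a$ and $b$, the derivative of $a\rho(y)-by^\varphi$ with respect to the variable $\Upsilon(y)$ is
$$a\Big(1-\frac1{\varepsilon(y)}\Big)-\frac{b\varphi y^{\varphi-1}}{\Upsilon'(y)}. \tag{2}$$
Hence the payoff (1) is a strictly concave function of $\Upsilon(\psi(x))$, and it belongs to $\mathcal F$ whenever it takes a positive value.

Fix $f\in\mathcal F$. Let $V(x)$ be the supremum of expected discounted profits net of menu costs, and let $M=\sup V$. Then $M-\kappa\le V\le M\le\sup f/r$. Also $M\ge0$, because the firm can post an arbitrarily high price and restore it whenever profits would turn negative. Define
$$W=V-M+\kappa\in[0,\kappa],\qquad I=\{W>0\},$$
$$\bar r=r+\lambda,\qquad c=r(M-\kappa),\qquad \Phi(w)=\lambda\,\mathbb E\max\{w,\kappa-\xi\}.$$
The function $\Phi$ is nondecreasing and $\lambda$-Lipschitz, and $\Phi(\kappa)=\lambda\kappa$.

We use the following standard facts from dynamic programming (see Øksendal and Sulem, 2019). The function $W$ is continuous. For every stopping time $\tau$ of the uncontrolled process,
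$$W(x)\ \ge\ \mathbb E_x\Big[\int_0^\tau e^{-\bar rt}\big(f-c+\Phi(W)\big)(X_t)\,dt+e^{-\bar r\tau}W(X_\tau)\Big], \tag{3}$$
with equality if $\tau$ does not exceed the exit time from $I$. The last term is zero on $\{\tau=\infty\}$. On $I$, the function $W$ is $C^2$ if $\sigma>0$ and $C^1$ if $\sigma=0$, and
$$\bar rW+\mu W'-\tfrac12\sigma^2W''=f-c+\Phi(W). \tag{4}$$

Proofs that are omitted from the text appear in the Appendix.

**Lemma 1.** *Let $f\in\mathcal F$.*

*(i) If $M>0$, then $I=(\underline x,\bar x)$ with $-\infty<\underline x<\bar x\le\infty$. The function $W$ has a unique maximizer $x^*$, and $f(x^*)\ge rM$. It is strictly increasing on $(\underline x,x^*]$ and strictly decreasing on $[x^*,\bar x)$.*

*(ii) If $M>0$, then after a reset all optimal policies coincide almost surely. The firm adjusts when its state leaves $I$, and at any opportunity with $\xi<\kappa-W(X_t)$. It always resets to $x^*$.*

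*(iii) If $M=0$ and $f>0$ on $[\hat x,\infty)$, then $V$ has no maximizer.*

Suppose that $M>0$. Inside $I$ the firm adjusts at the rate $\Lambda(x)=\lambda\Pr(\xi<\kappa-W(x))$. Let $T$ be the length of a price spell that starts at $x^*$. The controlled process regenerates at every reset, so it has an invariant distribution if and only if $\mathbb ET<\infty$. That distribution is the expected occupation measure of a spell divided by $\mathbb ET$.

Its density $m$ is therefore a multiple of the Green function of a killed diffusion (see Borodin and Salminen, 2002). If $\sigma>0$, then $m$ is continuous on $\mathbb R$, is positive exactly on $I$, and satisfies
$$\tfrac12\sigma^2m''+\mu m'=\Lambda m-\frac{\delta_{x^*}}{\mathbb ET}\quad\text{on }I \tag{5}$$
in the sense of distributions. If $\sigma=0$, then
$$m(x)=\frac1{\mu\,\mathbb ET}\exp\Big(-\frac1\mu\int_x^{x^*}\Lambda\Big)\,1_{(\underline x,x^*]}(x). \tag{6}$$

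### 2.3 Steady States

**Definition 1.** A *steady state* consists of $C>0$, $a>0$, and a probability density $m$ that satisfy three conditions.

1. Optimality: for the payoff (1) we have $M>0$, and $m$ is invariant under the optimal policy.
2. Aggregation: $\int\Upsilon(\psi(x))\,m(x)\,dx=1$.
3. Labor supply: $\chi a\int\rho(\psi(x))\,m(x)\,dx=Cu'(C)$.

The third condition equates the real wage to $\chi/u'(C)$, since nominal spending is $\Theta C\int\rho(\psi)\,m$. The requirement $M>0$ says that firms strictly prefer to stay in the market. Without a choke price it is no restriction, because by Lemma 1(iii) there is no optimal reset price when $M=0$.

**Example 1 (CES demand).** Let $\Upsilon(y)=y^\alpha$, where $\alpha=1-1/\varepsilon$ and $\varepsilon>1$. Shift the origin of the state so that the firm's quantity is $q=e^{-\varepsilon x}$. By conditions 2 and 3, the payoff becomes
$$f_A(x)=Aq^\alpha-q^\varphi=Ae^{-(\varepsilon-1)x}-e^{-\varepsilon\varphi x},\qquad A=\frac{H(C)}\chi,\quad H(C):=C^{1/\varepsilon}u'(C).$$
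For every $A$ such that $M>0$ and an invariant density $m_A$ exists, put
$$S(A)=\Big(\int e^{-(\varepsilon-1)x}m_A(x)\,dx\Big)^{1/\alpha}.$$
Condition 2 says that $C=S(A)$. Hence steady states correspond one to one to solutions of
$$\chi A=H(S(A)). \tag{7}$$

## 3 Main Results

Section 3.1 proves the comparison theorem. Sections 3.2 to 3.4 apply it to the CES economy.

### 3.1 A Comparison Theorem

Consider two payoffs $f_1,f_2\in\mathcal F$ with the same dynamics, discount rate, and adjustment technology. Subscripts indicate the payoff to which an object belongs. Put
$$\Delta=f_2-f_1,\qquad g=\Delta-r(M_2-M_1),\qquad U=W_2-W_1.$$
For alternating signs $s_1,\dots,s_n$, we say that a function $h$ has the *pattern* $(s_1,\dots,s_n)$ if there are points $x_1<\dots<x_n$ with $s_kh(x_k)>0$ for all $k$. A *component* of a subset of $\mathbb R$ is a maximal interval contained in it.

**Lemma 2.** *Every component of $\{U>0\}$ lies in $I_2$ and contains a point where $g>0$. Every component of $\{U<0\}$ lies in $I_1$ and contains a point where $g<0$. In particular, every pattern of $U$ is a pattern of $g$.*

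*Proof.* Let $K$ be a component of $\{U>0\}$, and let $\tau$ be the exit time from $K$. Then $K\subseteq I_2$, because $W_2>W_1\ge0$ on $K$. Paths are continuous, so $U(X_\tau)=0$ on $\{\tau<\infty\}$.

Suppose that $g\le0$ on $K$. Then on $K$,
$$f_2-c_2+\Phi(W_2)\le f_1-c_1+\Phi(W_1)+\lambda U.$$
Use (3) as an equality for $W_2$ and as an inequality for $W_1$. For $x\in K$ this gives
$$U(x)\le\mathbb E_x\int_0^\tau e^{-\bar rt}\lambda U(X_t)\,dt\le\frac\lambda{\bar r}\sup_KU.$$
This is impossible, because $0<\sup_KU\le\kappa$ and $\lambda<\bar r$. The second claim is symmetric. The third follows because distinct components are disjoint intervals. ∎

The intuition for the theorem is as follows. Where $U>0$, firms of type 2 are less willing to leave their state, and firms of type 1 do not reset to it. Both forces raise $m_2$ relative to $m_1$. So an excess of $m_2$ must be caused by a nearby point with $U>0$, and Lemma 2 traces that point back to the payoffs.

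**Theorem 1.** *Suppose that $M_1,M_2>0$ and that the invariant densities $m_1,m_2$ exist. If $m_2-m_1$ has the pattern $(s_1,\dots,s_n)$ with $n\ge2$, then there are points $z_1<\dots<z_n$ in $I_1\cup I_2$ such that*
$$s_k\big(\Delta(z_k)-\Delta(z_{k+1})\big)>0,\qquad k=1,\dots,n-1.$$

*Proof.* Put $h=m_2-m_1$.

*Step 1. Every component $J$ of $\{h>0\}$ contains $x_2^*$ or a point where $U>0$.*

Suppose not. Since $m_2>0$ on $J$, we have $J\subseteq I_2$. Since $W_1\ge W_2>0$ on $J$, we also have $J\subseteq I_1$, and $\Lambda_2\ge\Lambda_1$ on $J$.

Let $\sigma>0$. Then $J$ is an open interval with a finite left endpoint, and $h$ vanishes at its finite endpoints. Because $x_2^*\notin J$, equation (5) gives
$$\tfrac12\sigma^2h''+\mu h'\ge\Lambda_2m_2-\Lambda_1m_1\ge0\quad\text{on }J.$$
So $e^{2\mu x/\sigma^2}h'$ is nondecreasing on $J$. The function $h$ rises from zero, so $h'>0$ at points arbitrarily close to the left endpoint. Hence $h$ is increasing on all of $J$. It can then neither vanish at a finite right endpoint nor be integrable on an unbounded $J$. This is a contradiction.

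Let $\sigma=0$. Take $x\in J$ and put $x'=\sup J\le x_2^*$. For $z\in[x,x_2^*]$, formula (6) gives
$$m_2(z)=m_2(x)e^{\int_x^z\Lambda_2/\mu},\qquad m_1(z)\le m_1(x)e^{\int_x^z\Lambda_1/\mu}.$$
Since $\Lambda_2\ge\Lambda_1$ on $J$, it follows that $h(x')>0$. Thus $x'\in J$, and so $x'<x_2^*$. The same two formulas then show that $h>0$ slightly to the right of $x'$. This contradicts the maximality of $J$.

*Step 2. If a component $J$ of $\{h>0\}$ contains no point where $U>0$, then $x_1^*=x_2^*\in J$ and $g(x_2^*)\ge0$.*

By Step 1, $x_2^*\in J$. Thus $W_1(x_2^*)\ge W_2(x_2^*)=\kappa$, and Lemma 1 gives $x_1^*=x_2^*=:x^*$. Start the process at $x^*$, and let $\tau$ be its exit time from a small neighborhood of $x^*$. Up to time $\tau$ the process stays in $J\cap I_1\cap I_2$. When $\sigma=0$, this is because it moves to the left and $h$ is left-continuous. Since $U\le0$ on $J$, the equalities in (3) give
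$$0=U(x^*)\le\mathbb E_{x^*}\int_0^\tau e^{-\bar rt}g(X_t)\,dt.$$
Shrinking the neighborhood yields $g(x^*)\ge0$.

The statements symmetric to Steps 1 and 2 hold for components of $\{h<0\}$.

*Step 3. Conclusion.*

Take $x_1<\dots<x_n$ with $s_kh(x_k)>0$, and let $J_k$ be the component of $\{s_kh>0\}$ that contains $x_k$. These intervals are disjoint and ordered from left to right. By Step 2, all of them but at most one contain a point where $s_kU>0$.

For each such $k$, let $K_k$ be the component of $\{s_kU>0\}$ that contains this point. By Lemma 2, choose $z_k\in K_k$ with $s_kg(z_k)>0$. For the exceptional index, if there is one, put $K_k=\{x^*\}$ and $z_k=x^*$. Then $U(z_k)=0$ and $s_kg(z_k)\ge0$.

Consecutive sets $K_k$ are disjoint intervals, because the sign of $U$ differs between them. Each $K_k$ meets $J_k$, so they are ordered, and $z_1<\dots<z_n$. All these points lie in $I_1\cup I_2$. Finally, $s_kg(z_k)\ge0\ge s_kg(z_{k+1})$, and at least one of the two inequalities is strict. Since $g$ and $\Delta$ differ by a constant, the theorem follows. ∎

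We write $\succeq_{SD}$ for first-order stochastic dominance.

**Corollary 1.** *Under the assumptions of Theorem 1:*

*(i) If $\Delta$ is nonincreasing on $I_1\cup I_2$, then $m_1\succeq_{SD}m_2$.*

*(ii) If $\Delta$ is quasi-concave, then $m_2-m_1$ does not have the pattern $(+,-,+)$.*

*Proof.* In case (i), Theorem 1 excludes the pattern $(-,+)$. So $m_2-m_1$ is nonnegative to the left of some point and nonpositive to its right, which implies dominance. In case (ii), the pattern would give $\Delta(z_2)<\min\{\Delta(z_1),\Delta(z_3)\}$. ∎

### 3.2 The Uniqueness of a Steady State

**Theorem 2.** *Suppose that demand is CES and that $H(C)=C^{1/\varepsilon}u'(C)$ is nonincreasing. Then there is at most one steady state.*

*Proof.* Suppose that $A_1<A_2$ both solve (7). The difference
$$f_{A_2}(x)-f_{A_1}(x)=(A_2-A_1)e^{-(\varepsilon-1)x}$$
is decreasing. By Corollary 1(i), $m_{A_1}\succeq_{SD}m_{A_2}$, so $S(A_2)\ge S(A_1)$. Therefore
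$$\chi A_2=H(S(A_2))\le H(S(A_1))=\chi A_1,$$
which is a contradiction. ∎

If $u'(C)=C^{-\gamma}$, the hypothesis is $\gamma\ge1/\varepsilon$. It holds for logarithmic utility and for all higher degrees of risk aversion.

### 3.3 The Existence of a Steady State and the Sharpness of the Threshold

The next two results rest on the following description of $S$.

**Lemma 3.** *Suppose that demand is CES, and that $\mu>0$ or $\lambda\Pr(\xi=0)>0$. There is $A_0\in[0,\infty)$ such that $M>0$ if and only if $A>A_0$. On $(A_0,\infty)$ the function $S$ is well defined, positive, nondecreasing, and continuous. Moreover, $S(A)=O(A^\varepsilon)$ as $A\to\infty$. If $A_0>0$, then $S(A)\to0$ as $A\downarrow A_0$.*

**Theorem 3.** *Under the assumptions of Lemma 3, suppose that $H$ is nonincreasing and $H(0+)=\infty$. Then there is exactly one steady state.*

*Proof.* The function $H(S(A))-\chi A$ is continuous on $(A_0,\infty)$ and negative for large $A$. It is positive near $A_0$. If $A_0=0$, this is because $H\circ S$ is positive and nonincreasing. If $A_0>0$, it is because $H(S(A))\to\infty$. So (7) has a solution, which is unique by Theorem 2. ∎

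**Theorem 4.** *Suppose that demand is CES and $u'(C)=C^{-\gamma}$ with $0<\gamma<1/\varepsilon$. Suppose also that $\mu>0$ and*
$$r+\lambda<\mu(\varepsilon-1)+\tfrac12\sigma^2(\varepsilon-1)^2. \tag{8}$$
*Then there are at least two steady states for all sufficiently small $\chi$.*

Condition (8) holds, for example, in the fixed-cost model with $r=0.04$, $\mu=0.02$, $\varepsilon=7$, and any $\sigma$. Together, Theorems 2 and 4 show that for a given $\gamma>0$, uniqueness holds for all values of the remaining parameters if and only if $\gamma\ge1/\varepsilon$.

### 3.4 Comparative Statics

Fixed costs are not convex, so supermodularity arguments do not order the optimal policies. The following theorem orders them nonetheless.

**Theorem 5.** *Suppose that demand is CES. Let $A_1<A_2$, and suppose that $M_1>0$.*

*(i) The reset price falls: $x_2^*<x_1^*$. If the invariant densities exist, then $m_{A_1}\succeq_{SD}m_{A_2}$.*

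*(ii) We have $W_2(x_2^*+z)\le W_1(x_1^*+z)$ for all $z\le0$, and for all real $z$ if $\sigma>0$. Consequently, if two price spells are driven by the same shocks and opportunities, then $T_2\le T_1$.*

Part (ii) lets us dispense with the linear disutility of labor. Suppose that flow utility is $u(C)-D(N)$, where $D'$ is positive and nondecreasing. In Definition 1, $\chi$ is then replaced by $D'(N)$, where $N$ is the labor used for production and for price changes.

**Corollary 2.** *Suppose that demand is CES, that $H$ is nonincreasing, and that $\lambda=0$ or $\xi\equiv0$. Then the economy with disutility $D$ has at most one steady state.*

*Proof.* Equation (7) becomes $A\,D'(N(A))=H(S(A))$, where
$$N(A)=\int e^{-\varepsilon\varphi x}m_A(x)\,dx+\kappa\,\frac{\Pr(\text{a spell ends by exit from }I)}{\mathbb ET}.$$
The first term is nondecreasing in $A$ by Theorem 5(i). By Theorem 5(ii), the exit time from $I$ is nonincreasing in $A$, path by path. A spell ends at the earlier of this time and the first opportunity. So the probability is nondecreasing in $A$, and $\mathbb ET$ is nonincreasing. Thus the left side of the equation is strictly increasing in $A$, while the right side is nonincreasing. ∎

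## 4 Economies with Real Rigidities

We return to a general aggregator $\Upsilon$ and to the linear disutility of labor. When $\varepsilon(y)$ falls quickly, a firm loses heavily from pricing above its competitors, and prices are strong strategic complements. The payoff (1) now depends on the two aggregates $a$ and $C$, and we use both parts of Corollary 1.

We call a steady state *elastic* if $\varepsilon(\psi(x))>1$ for all $x\in I$ with $x<x_c$. That is, no firm charges so little that its revenue would increase with its price.

**Theorem 6.** *Suppose that $Cu'(C)$ is nonincreasing. Then there is at most one elastic steady state. In particular, if $\varepsilon(y)>1$ for all $y$, then there is at most one steady state.*

There is no bound on how fast $\varepsilon(y)$ falls, or on $\varphi$. The specification of Klenow and Willis (2016) is $\varepsilon(y)=\bar\varepsilon\,y^{-\varsigma/\bar\varepsilon}$, which satisfies Assumption 1. With $\bar\varepsilon=5$ and $\varsigma=10$, demand is elastic at all prices above $e^{-0.4}\approx0.67$ times the price at which $y=1$.

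The proof needs the following local fact, in the notation of Section 3.1.

**Lemma 4.** *Suppose that $M_1,M_2>0$ and $x_1^*=x_2^*=x^*$.*

*(i) If $\sigma=0$, then $g(x^*)=0$.*

*(ii) If $g$ has a constant nonzero sign just to the left of $x^*$, then $U$ has the opposite sign just to the left of $x^*$. Moreover, $g$ cannot have a constant nonzero sign on all of $(I_1\cup I_2)\cap(-\infty,x^*)$. If $\sigma>0$, the same statements hold to the right of $x^*$.*

*(iii) $\Delta$ cannot be both monotone on $I_1\cup I_2$ and strictly monotone near $x^*$.*

*Proof of Theorem 6.* Let $(C_i,a_i,m_i)$, $i=1,2$, be elastic steady states with $C_2\ge C_1$. Put $t(x)=\Upsilon(\psi(x))$ and $h=m_2-m_1$. The function $t$ is strictly decreasing on $(-\infty,x_c)$ and equals $\Upsilon(0)$ on $[x_c,\infty)$. By the aggregation condition,
$$\int h=\int t\,h=0. \tag{9}$$
The difference of the payoffs is
$$\Delta=(a_2-a_1)\,\rho(\psi)-(C_2^\varphi-C_1^\varphi)\,\psi^\varphi.$$

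*Case 1: $a_2>a_1$.* By (2), $\Delta$ is a concave function of $t$, and hence a quasi-concave function of $x$. By Corollary 1(ii), $h$ does not have the pattern $(+,-,+)$. We claim that
$$\int\rho(\psi)\,h\ge0. \tag{10}$$
This is the cut criterion of Karlin and Novikoff (1963), and we include the short argument.

If $h=0$ almost everywhere, there is nothing to prove. Otherwise let $x'<x''\le\infty$ be the infimum and the supremum of $\{h>0\}$. Then $h\ge0$ on $(x',x'')$ and $h\le0$ outside $[x',x'']$.

Suppose that $x'<x_c$. By (2), $\rho(\psi)$ is a concave function of $t$. Let $\ell$ be the affine function of $t$ that agrees with it at $t(x')$ and at $t(x'')$, where $t(\infty)=\Upsilon(0)$. Then $(\rho(\psi)-\ell(t))\,h\ge0$ everywhere, and (9) gives (10). Suppose instead that $x'\ge x_c$. Then $h\le0$ on $(-\infty,x_c)$, and $\int(t-\Upsilon(0))\,h=0$ forces $h=0$ almost everywhere on that set. So (10) holds with equality.

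By (10) and the labor supply condition,
$$\chi a_2=\frac{C_2u'(C_2)}{\int\rho(\psi)\,m_2}\le\frac{C_1u'(C_1)}{\int\rho(\psi)\,m_1}=\chi a_1,$$
which is a contradiction.

*Case 2: $a_2\le a_1$ and $(a_2,C_2)\ne(a_1,C_1)$.* Because $\varepsilon(\psi(x))$ is nondecreasing in $x$, the set where $\varepsilon(\psi(x))>1$ or $x\ge x_c$ is a half-line containing $I_1\cup I_2$. We have $\rho'=\Upsilon'(1-1/\varepsilon)$. So $\Delta$ is nondecreasing on this half-line, and strictly increasing on its part below $x_c$.

Corollary 1(i), with the indices exchanged, gives $m_2\succeq_{SD}m_1$. Since $t$ has the same mean under both densities, their distribution functions agree on $(-\infty,x_c)$. We have $x_i^*<x_c$, because $f_i(x_i^*)>0$. By (5) and (6), $x_i^*$ is the only point at which $m_i'$ (if $\sigma>0$) or $m_i$ (if $\sigma=0$) jumps downward. Hence $x_1^*=x_2^*$, which contradicts Lemma 4(iii).

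We conclude that $(a_1,C_1)=(a_2,C_2)$. Then $f_1=f_2$, and so $m_1=m_2$. ∎

## 5 The Discrete-Time Model of John and Wolman

Theorem 1 relies on the fact that the state cannot skip over a level between price changes. In discrete time it can. We show that uniqueness then fails, using the model of John and Wolman (2008) with a single menu cost.

*Household.* The discount factor is $\beta\in(0,1)$, period utility is $\log C-\chi N$, and demand is CES.

*Firms.* Technology is linear and there are no idiosyncratic shocks. At the start of each period a firm may change its price by paying $\kappa$ units of labor.

*States.* The state $p$ is the firm's price divided by the nominal wage. It is multiplied by $e^{-\eta}$ in every period without an adjustment, where $\eta>0$ is the inflation rate.

*Payoff.* Let $\omega=\chi C$ be the real wage. Profit in units of labor is $\theta\pi(p)$, where $\pi(p)=p^{1-\varepsilon}-p^{-\varepsilon}$ and $\theta=C\omega^{-\varepsilon}$.

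Let $R$ be the cross-sectional mean of $p^{1-\varepsilon}$. The definition of the price index gives $\omega^{\varepsilon-1}=R$. A steady state is therefore a number $\theta$ and an invariant distribution of an optimal policy such that
$$\theta R=1/\chi. \tag{11}$$

**Theorem 7.** *Fix $\beta\in(0,1)$, $\varepsilon>1$, and $\chi>0$. For every sufficiently small $\eta>0$, there is a nonempty open interval of menu costs $\kappa$ for which two steady states coexist. In one, all firms adjust in every period. In the other, all firms adjust every second period.*

A firm that keeps its price for two periods gives more weight to the first. It therefore sets a price that is too low on average. This lowers $\theta$ and makes waiting more attractive for the other firms.

John and Wolman also point to the role of the discount factor. The theorem does not contradict uniqueness for a fixed inflation rate and $\beta$ close to one, because it lets $\eta$ depend on $\beta$. The interval that we construct has relative width of order $(1-\beta)\eta$, which helps to explain why a numerical search would miss it.

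## 6 Conclusions

In the continuous-time menu cost model with random-walk shocks and CES demand, the steady state cannot suffer from coordination failure when risk aversion is at least the inverse of the demand elasticity. Below that threshold it can, and in discrete time it can even with logarithmic utility. When risk aversion is at least one, real rigidities do not create a second elastic steady state.

Our proofs use the fact that the firm's state is one-dimensional. They do not cover mean-reverting productivity, as in the original specification of Golosov and Lucas (2007), or intermediate inputs, as in Nakamura and Steinsson (2010). Convergence to the steady state is a separate question, which we have not addressed.

## A Appendix: Proofs

### A.1 The Firm's Problem: Proof of Lemma 1

We use Lemma 2, whose proof does not depend on Lemma 1.

*Step 1. $W$ is quasi-concave.*

Fix $d>0$. The function $f(\cdot+d)-f$ does not have the pattern $(-,+)$. Indeed, suppose that $x<x'$, $f(x+d)<f(x)$, and $f(x'+d)>f(x')$. Then $x'<\hat x<x+d$, and so
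$$f(x)\le f(x')<f(x'+d)\le f(x+d)<f(x),$$
which is absurd. The payoffs $f$ and $f(\cdot+d)$ have the same $M$. By Lemma 2, $W(\cdot+d)-W$ does not have the pattern $(-,+)$ either.

Suppose that $x_1<x_2<x_3$ and $W(x_2)<\min\{W(x_1),W(x_3)\}$. Take $d=(x_2-x_1)/n$ with $n$ large. Some increment of $W$ of length $d$ between $x_1$ and $x_2$ is negative. By continuity, some such increment between $x_2$ and $x_3$ is positive. This is the excluded pattern.

Thus $W$ is quasi-concave, and $I$ is an open interval. It is bounded below. Otherwise, apply the equality in (3) to the exit time from $(x-1,x+1)$. Since $f(-\infty)=-\infty$, it would give $W(x)<0$ for very negative $x$.

*Step 2. The maximum.*

Let $M>0$. As $|x|\to\infty$, the expected discounted integral of $f^+$ along the uncontrolled path tends to zero. With probability $e^{-\lambda}$ no opportunity arrives before time 1. On that event, the discounted net value from the first adjustment onward is at most $\max\{M-\kappa,e^{-r}M\}<M$. On the complement it is at most $M$. Hence $\limsup_{|x|\to\infty}V(x)<M$, and $V$ has a maximizer.

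Now let $x^*$ be any maximizer, where $M\ge0$. Apply the equality in (3) to small neighborhoods of $x^*$ and use $W\le\kappa$. This gives $f(x^*)-c+\lambda\kappa\ge\bar r\kappa$, that is, $f(x^*)\ge rM$.

This proves (iii). Indeed, if $M=0$ were attained at $x^*$, then $f>0$ on $(x^*,\infty)$. A firm that starts above $x^*$ and does not adjust before reaching $x^*$ would then have a positive value.

*Step 3. If $M>0$, there is no open interval $J$ on which $W$ equals a constant $w$ and $f-c+\Phi(w)=\bar rw$.*

On such an interval $f$ is constant, so $J$ lies in a right half-line on which $f=0$. Thus $\Phi(w)-c=\bar rw$. If $w=\kappa$, this says that $M=0$, so $w<\kappa$.

Let $x^*$ be a maximizer. Since $f(x^*)>0$, it lies to the left of $J$, and $f\ge0$ on $[x^*,\infty)$. Take $x<x'$ in $J$, and let $\tau$ be the exit time from $(x^*,x')$. By Step 1, $W\ge w$ on this interval, so the integrand $f-c+\Phi(W)$ in (3) is at least $\bar rw$ there. Hence
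$$w=W(x)\ge w+\mathbb E_x\big[e^{-\bar r\tau}(W(X_\tau)-w)\big]>w,$$
because by Assumption 1(i) the process exits at $x^*$ with positive probability. This is a contradiction.

*Step 4. Conclusion.*

By (4) and Step 3, $W$ is not constant on any subinterval of $I$. With Steps 1 and 2, this proves (i).

For (ii), an optimal policy must reset to the unique maximizer $x^*$, and it never pays $\kappa$ inside $I$. At an opportunity the firm is indifferent only if $W(X_t)=\kappa-\xi$. This has probability zero, because $W$ takes each value at most twice on $I$, and the state at an opportunity has no atoms.

Outside the closure of $I$, inequality (3) gives $f-c+\Phi(0)\le0$. By Step 3 with $w=0$ and the shape of $f$, the inequality is strict except at finitely many points. A firm that waits after reaching the boundary of $I$ from $x^*$ spends a positive amount of time in this region. Waiting is therefore strictly suboptimal. ∎

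### A.2 Existence and Sharpness: Proofs of Lemma 3 and Theorem 4

*Proof of Lemma 3.* For each $x$, the value $V_A(x)$ is a supremum of nondecreasing affine functions of $A$. Also $-\kappa\le V_A\le\sup f_A/r$. By convexity, $V_A(x)$ is locally Lipschitz in $A$, uniformly in $x$. So $M$ is continuous and nondecreasing in $A$.

For large $A$ we have $M>0$, since the profit earned before leaving $(-1,1)$ tends to infinity with $A$. This defines $A_0$. For $A>A_0$, a spell ends no later than the first passage below $\underline x$, and no later than the first opportunity with $\xi=0$. Under our assumptions one of these times is integrable. So $S(A)$ is well defined and positive. It is nondecreasing by Corollary 1(i).

*Continuity.* Let $A_n\to A>A_0$. Then $W_n\to W$ uniformly, and Lemma 1(i) gives $x_n^*\to x^*$. Every compact subset of $I$ lies in $I_n$ for large $n$.

Suppose that an open interval outside $I$ lies in $I_n$ for infinitely many $n$. Passing to the limit in the equality in (3) gives $f_A-c+\Phi(0)=0$ on that interval. This is impossible, because $f_A$ is not constant on any interval. Thus the endpoints of $I_n$ converge to those of $I$ in the extended real line.

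Drive all spells by the same Brownian motion and the same opportunities. The exit times converge almost surely, and ties at opportunities have probability zero. So $T_n\to T$ almost surely. The $T_n$ are dominated by one integrable time of the kind described above, and $e^{-(\varepsilon-1)x}$ is bounded on the intervals $I_n$ uniformly in $n$. Dominated convergence in the occupation formula gives $S(A_n)\to S(A)$.

*Large $A$.* Menu costs are nonnegative, so $V_A(x)$ is at most the expected discounted integral of $f_A$ along the optimally controlled path. Integrating against $m_A$ gives $\int f_A\,m_A\ge-r\kappa$. By Jensen's inequality,
$$S(A)^\varphi\le\int q^\varphi m_A\le A\,S(A)^\alpha+r\kappa.$$
Since $\varphi-\alpha\ge1/\varepsilon$, it follows that $S(A)=O(A^\varepsilon)$.

*The limit at $A_0>0$.* As $A\downarrow A_0$, the points $x^*$ are bounded below, because $f_A(x^*)>0$. A finite limit point would maximize $V_{A_0}$, whose supremum is zero, contrary to Lemma 1(iii). So $x^*\to\infty$.

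By stochastic dominance, the supports of $m_A$ for $A<A_0+1$ have a common lower bound $x_0$. The density $m_A$ is nondecreasing on $(\underline x,x^*)$. This follows from (6) if $\sigma=0$, and from (5), as in Step 1 of the proof of Theorem 1, if $\sigma>0$. Hence $m_A(x)\le1/(x^*-x)$ for $x<x^*$, and
$$S(A)^\alpha\le\frac2{x^*}\int_{x_0}^\infty e^{-(\varepsilon-1)x}\,dx+e^{-(\varepsilon-1)x^*/2}\longrightarrow0.\qquad∎$$

*Proof of Theorem 4.* We first show that $A_0>0$. Put $\nu=\varepsilon-1$, and for a number $x_0$ to be chosen define
$$p(x)=\frac1{1+e^{\nu(x-x_0)}},\qquad v=-\kappa p.$$
A direct computation gives
$$Q:=\bar rv+\mu v'-\tfrac12\sigma^2v''=\kappa p\Big[(1-p)\big(\mu\nu+\tfrac12\sigma^2\nu^2(1-2p)\big)-\bar r\Big].$$
By (8), the bracket has a positive limit as $p\to0$. So there are positive constants $d,k_1,k_2$, independent of $x_0$, such that
$$Q\ge-k_1\ \text{ on }\mathbb R,\qquad Q(x)\ge k_2e^{-\nu(x-x_0)}\ \text{ for }x\ge x_0+d.$$
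Choose $x_0\le-d$ with $e^{-\varepsilon\varphi(x_0+d)}\ge2k_1$, and let $A\le\min\{1/2,\,k_2e^{\nu x_0}\}$. For $x\le x_0+d$ we have $f_A(x)\le-\frac12e^{-\varepsilon\varphi x}\le-k_1$. For $x\ge x_0+d$ we have $f_A(x)\le Ae^{-\nu x}\le Q(x)$. Thus $f_A\le Q$ everywhere.

Since $-\kappa<v<0$, an adjustment at cost $\kappa$ raises $v$ by less than its cost. An adjustment at an opportunity raises $v$ by at most $-v(x)$. By Itô's formula, under any policy, $e^{-rt}v$ evaluated at the state plus accumulated discounted net profit is a supermartingale. Hence $V_A\le v<0$, so $M=0$ and $A_0>0$.

Equation (7) can be written as $\chi=\Gamma(A)$, where
$$\Gamma(A)=S(A)^{1/\varepsilon-\gamma}/A.$$
By Lemma 3, $\Gamma$ is positive and continuous on $(A_0,\infty)$. It tends to zero as $A\downarrow A_0$, and it is $O(A^{-\gamma\varepsilon})$ as $A\to\infty$. So (7) has at least two solutions whenever $\chi<\max\Gamma$. ∎

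### A.3 Comparative Statics: Proofs of Lemma 4 and Theorem 5

*Proof of Lemma 4.* Both $W_1$ and $W_2$ attain the value $\kappa$ at $x^*$, so $U(x^*)=U'(x^*)=0$. By (4), near $x^*$,
$$\tfrac12\sigma^2U''-\mu U'-kU=-g,$$
where $k=\bar r-(\Phi(W_2)-\Phi(W_1))/U\in[r,\bar r]$, and we put $k=r$ where $U=0$.

If $\sigma=0$, evaluating this equation at $x^*$ gives (i). For $x<x^*$ close to $x^*$, its solution is
$$U(x)=-\frac1\mu\int_x^{x^*}e^{\int_x^zk/\mu}\,g(z)\,dz.$$
If $\sigma>0$, variation of constants gives
$$U(x)=-\frac2{\sigma^2}\int_{x^*}^x\mathcal K(x,z)\,g(z)\,dz.$$
Here $\mathcal K(\cdot,z)$ solves the homogeneous equation with value 0 and slope 1 at $z$. It therefore has the sign of $x-z$ when $x$ and $z$ are close. In both cases $U$ has the sign opposite to that of $g$ on the side in question.

The component of $\{U\ne0\}$ adjacent to $x^*$ on that side lies in $I_1\cup I_2$. By Lemma 2, it contains a point where $g$ has the same sign as $U$. This proves (ii).

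For (iii), we may assume that $\Delta$ is nondecreasing, by exchanging the indices. If $g(x^*)\le0$, then $g<0$ on the part of $I_1\cup I_2$ to the left of $x^*$. If $g(x^*)>0$, then $\sigma>0$ by (i), and $g>0$ on the part to the right. Both cases contradict (ii). ∎

*Proof of Theorem 5.* We have $M_2\ge M_1>0$.

(i) The difference $f_{A_2}-f_{A_1}$ is strictly decreasing, so $x_1^*\ne x_2^*$ by Lemma 4(iii). If $x_1^*<x_2^*$, then $U(x_1^*)<0<U(x_2^*)$. By Lemma 2, $g$ would have the pattern $(-,+)$, which is impossible. The dominance follows from Corollary 1(i).

(ii) Put $d=x_2^*-x_1^*<0$, and compare $f_1=f_{A_1}$ with $f_2=f_{A_2}(\cdot+d)$. These payoffs have the same reset point $x^*=x_1^*$, and
$$\Delta(x)=\big(A_2e^{-(\varepsilon-1)d}-A_1\big)e^{-(\varepsilon-1)x}-\big(e^{-\varepsilon\varphi d}-1\big)e^{-\varepsilon\varphi x}.$$
Both coefficients are positive, so $g$ is strictly increasing and then strictly decreasing. We must show that $U\le0$.

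Suppose that $\{U>0\}$ has a component $K$ to the left of $x^*$. By Lemma 2, $g(z)>0$ for some $z\in K$. There are two cases.

If $g>0$ just to the left of $x^*$, then $U<0$ there by Lemma 4(ii). The corresponding component of $\{U<0\}$ lies between $K$ and $x^*$, and it contains a point where $g<0$. So $g$ has the pattern $(+,-,+)$, which is impossible.

If $g<0$ just to the left of $x^*$, then $g$ is already decreasing there, because $g(z)>0$. So $g<0$ on $[x^*,\infty)$. This contradicts Lemma 4(i) if $\sigma=0$, and Lemma 4(ii) if $\sigma>0$.

When $\sigma>0$, the mirror image of this argument excludes a component to the right of $x^*$. When $\sigma=0$, a spell never visits states to the right of $x^*$. Thus, on common shocks, firm 2 adjusts whenever firm 1 would, and $T_2\le T_1$. ∎

### A.4 Discrete Time: Proof of Theorem 7

The function $\pi$ is maximized at $\bar p=\varepsilon/(\varepsilon-1)$. Put $\ell(x)=\pi(\bar p)-\pi(\bar pe^x)$. Then $\ell''(0)>0$, and $\ell$ is bounded away from zero outside every neighborhood of 0. For $n\in\{1,2,\dots,\infty\}$ define
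$$L_n=\inf_x\sum_{j<n}\beta^j\ell(x-j\eta),\qquad b_n=\sum_{j<n}\beta^j.$$
Let $k=\kappa/\theta$. A firm that has just reset its price and adjusts every $n$ periods has the discounted loss
$$J_n=\frac{L_n+\beta^nk}{1-\beta^n},$$
measured in units of $\theta$. By stationarity, an optimal policy chooses $n$ to minimize $J_n$. Since $L_1=0$,
$$J_n-J_1=\frac{L_n-k\beta b_{n-1}}{1-\beta^n}. \tag{12}$$
In particular, $J_2<J_1$ if and only if $k>k^*:=L_2/\beta$.

We now exclude longer spells. For finite $n$, as $\eta\to0$,
$$\frac{L_n}{\eta^2}\to\tfrac12\ell''(0)\,d_n,\qquad d_n=\min_z\sum_{j<n}\beta^j(z-j)^2.$$
We have $d_2=\beta/(1+\beta)$. For $n\ge3$, let $\bar\jmath\le(n-2)/2$ be the mean of $0,\dots,n-2$ under weights proportional to $\beta^j$. The updating formula for a weighted sum of squares gives
$$d_n-d_{n-1}=\beta^{n-1}\frac{b_{n-1}}{b_n}(n-1-\bar\jmath)^2\ge\frac{\beta^{n-1}}{1+\beta}\cdot\frac94\ge2\beta^{n-2}d_2.$$
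Summing, $d_n\ge d_2(b_{n-1}+\beta)$ for $n\ge3$.

Choose $n_0\ge3$ with $b_{n_0-1}\ge b_\infty-\beta/4$. For small $\eta$ we have $L_n\ge L_2(b_{n-1}+\beta/2)$ for $3\le n\le n_0$. Since $L_n$ is nondecreasing in $n$, it follows that
$$L_n\ge L_2(b_{n-1}+\beta/4)\quad\text{for all }3\le n\le\infty.$$
By (12), $J_n>J_1$ for all these $n$ whenever
$$k<k^{**}:=k^*\big(1+\beta(1-\beta)/4\big).$$
Thus $n=1$ is optimal for $k<k^*$, and $n=2$ is optimal for $k^*<k<k^{**}$.

If $n=1$, all firms charge $\bar p$, and $R=R_1:=\bar p^{\,1-\varepsilon}$. If $n=2$, the first-order condition gives the reset price
$$p_2=\bar p\,\frac{1+\beta e^{\varepsilon\eta}}{1+\beta e^{(\varepsilon-1)\eta}}.$$
Half of the firms adjust in each period, so $R=R_2:=\frac12p_2^{1-\varepsilon}(1+e^{(\varepsilon-1)\eta})$. Expanding in $\eta$,
$$\log\frac{R_2}{R_1}=\frac{(\varepsilon-1)(1-\beta)}{2(1+\beta)}\,\eta+O(\eta^2).$$
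Hence $R_2>R_1$ for small $\eta$.

By (11), $k=\kappa\chi R$ in a steady state. Both steady states therefore exist whenever
$$\kappa\chi R_1<k^*<\kappa\chi R_2<k^{**}.$$
The numbers $R_1,R_2,k^*,k^{**}$ do not depend on $\kappa$, and $R_1<R_2$. So these inequalities define a nonempty open interval of menu costs. ∎
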